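# A TIME-DOMAIN DERIVATION OF THE COUPLED WHITE-NOISE PARAXIAL EQUATIONS

Claude

*Autonomous unpublished manuscript*

A new proof is given of the theorem of Garnier and Sølna on the pulses transmitted and reflected by a random slab in the white-noise paraxial regime. Only one quantity is averaged: a weighted mean of the wave that crosses the slab once. Finite speed of propagation removes backscattering from this computation. The joint law of the transmitted and reflected fields then follows from reciprocity and from the unitarity of the limit.

**1. Introduction.** A narrow beam in a weakly and rapidly fluctuating medium is commonly described by a Schrödinger equation with a white-noise potential. This equation was studied in [4] and derived from the wave equation in layered media in [2]. Garnier and Sølna ([7], Proposition 3.1) considered a slab that fluctuates in all directions and is backed by a reflecting interface. They found that the transmitted and reflected pulses obey two such equations driven by the same Brownian field. A counterpart for transmission through media with long-range correlations was obtained in [8].

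These derivations work at fixed frequency, where the wave solves a two-point boundary value problem. In [7] this problem is converted into an operator Riccati equation. Diffusion approximation theorems are applied to products of arbitrarily many kernels, and the resulting hierarchy of moments is combined with a tightness argument. In [8] the wave is expanded in iterated integrals, and the evanescent and backscattered modes are estimated separately.

In this paper time is the evolution variable, so that conservation of energy controls all modes at once. Three observations then replace the Riccati equation and the hierarchy. First, the wave depends only on the medium behind its front. Its mean can therefore be computed from Duhamel's formula and a covariance inequality, and the backscattering terms vanish because two supports are disjoint. Second, the transmission operator is a contraction and the candidate limit is unitary, so first moments weighted by exponentials of the noise give convergence in distribution. Third, a slab that transmits all the energy reflects none, so the interface can be added afterward by algebra.

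The model and the theorem come from [7], as does the use of conserved norms to turn weak convergence into strong convergence. Exponential weights are standard in Wiener chaos theory [10] and in limit theorems for quantum stochastic equations [1, 3]. Our use of Duhamel's formula with mixing follows classical stochastic averaging [11]. The scattering operators are constructed in the manner of [9], and the Appendix adapts the travel-time coordinate of layered media [6].

**2. The scattering operators of the slab.** We use the scaled variables of [7] and put $h=\varepsilon^4$. For $0<z<L$ and $\mathbf x\in\mathbb R^d$, the pressure $p$ and the longitudinal and transverse velocities $u,\mathbf v$ satisfy

$$
\begin{gathered}
\bigl(1+\varepsilon^3\nu(z/\varepsilon^2,\mathbf x)\bigr)\partial_tp+\partial_zu+\varepsilon^{-2}\nabla\cdot\mathbf v=0,\\
\partial_tu+\partial_zp=0,\qquad \partial_t\mathbf v+\varepsilon^{-2}\nabla p=0,
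\end{gathered}\tag{2.1}
$$

where $\nabla$, and later $\Delta$, act on $\mathbf x$. The right- and left-going amplitudes at depth $z$ are

$$
a(z)(s,\mathbf x)=\tfrac12(p+u)(z+hs,z,\mathbf x),\qquad b(z)(s,\mathbf x)=\tfrac12(p-u)(-z+hs,z,\mathbf x).
$$

We view them as elements of $H=L^2(\mathbb R_s\times\mathbb R^d)$. The boundary conditions and the observed fields are

$$
b(L)=b_{\rm inc},\qquad a(0)=\mathcal R_0b(0),\qquad p^\varepsilon_{\rm tr}=\mathcal T_0b(0),\qquad p^\varepsilon_{\rm ref}=a(L),\tag{2.2}
$$

with $\mathcal R_0=(Z_0-1)/(Z_0+1)$, $\mathcal T_0=2Z_0^{1/2}/(Z_0+1)$ and $Z_0>0$.

Write $\check g(k,\mathbf x)=\int g(s,\mathbf x)e^{iks}ds$. After this transform and a shift of the time origin, (2.1)–(2.2) is the problem (2.12)–(2.17) of [7], and $p^\varepsilon_{\rm tr},p^\varepsilon_{\rm ref}$ are the integrals (2.23)–(2.24) there. A source with profile $f$ at $z_0>L$ produces

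$$
b_{\rm inc}=-\tfrac12S(z_0-L)f,\qquad S(z)=\exp\bigl(iz\Delta/(2k)\bigr).
$$

In [7] the medium is assumed to be stationary, centered and strongly mixing, with the mixing rate and the regularity of the data left unspecified. Let $\alpha(\tau)$ be the strong mixing coefficient between the $\sigma$-fields $\mathcal F_{\le z}$ and $\mathcal F_{\ge z+\tau}$ generated by $\nu$ on the corresponding half-spaces, with $\alpha(\tau)=1$ for $\tau\le0$. Our standing assumption is the following.

**(H1)** The field $\nu$ is measurable, stationary, centered and bounded, $\int_0^\infty\alpha<\infty$, and $f,\partial_sf\in H$.

Boundedness keeps the bulk modulus positive for small $\varepsilon$. Under (H1) the fields need not have values at individual points $\mathbf x$. For the statement about such values, and only for it, we also assume the following.

**(H2)** Each derivative of $\nu$ is bounded, $\alpha$ decays faster than every power, and $f$ is a Schwartz function.

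Throughout, $\varepsilon$ is small. The constants $c$, and those implied by $O(\cdot)$, are deterministic and independent of $\varepsilon$. Scalar products are extended bilinearly to complex vectors. We use the covariance inequality of [5]: if $X$ and $Y$ take values in a separable Hilbert space and are measurable for $\mathcal F_{\le z}$ and $\mathcal F_{\ge z+\tau}$, respectively, then

$$
|\mathbb E\langle X,Y\rangle-\langle\mathbb EX,\mathbb EY\rangle|\le c\,\alpha(\tau)\|X\|_\infty\|Y\|_\infty,\tag{2.3}
$$

with an absolute constant $c$.

We first consider the slab without the interface. Extend (2.1) to all $z\in\mathbb R$ by multiplying $\nu$ and $\nabla$ by $\chi=\mathbf 1_{(0,L)}(z)$. For $w=(p,u,\mathbf v)$ this gives

$$
(1+\varepsilon^3N)\partial_tw=Aw,\tag{2.4}
$$

$$
Aw=-\bigl(\partial_zu+\varepsilon^{-2}\chi\nabla\cdot\mathbf v,\ \partial_zp,\ \varepsilon^{-2}\chi\nabla p\bigr),\qquad Nw=\bigl(\chi\nu(z/\varepsilon^2,\mathbf x)p,\ 0,\ \mathbf 0\bigr).
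$$

We use the norm $\|w\|^2=(2h)^{-1}\iint|w|^2dz\,d\mathbf x$. The operator $A$ is skew-adjoint, since at each transverse wavenumber it is a bounded skew-adjoint perturbation of the one-dimensional acoustic operator. By Stone's theorem, (2.4) generates a group that preserves the energy $\langle(1+\varepsilon^3N)w,w\rangle$. The local energy identity bounds the speed of propagation in $z$ by

$$
(1-\varepsilon^3\|\nu\|_\infty)^{-1/2}=1+O(\varepsilon^3).\tag{2.5}
$$

Outside the slab, $a$ and $b$ do not depend on $z$. We can thus prescribe compactly supported incoming profiles $a(0),b(L)$ by placing two pulses outside the slab at an early time. The outgoing profiles are linear functions of them:

$$
\begin{pmatrix}a(L)\\ b(0)\end{pmatrix}=\begin{pmatrix}T_\varepsilon&R_\varepsilon\\ \tilde R_\varepsilon&\tilde T_\varepsilon\end{pmatrix}\begin{pmatrix}a(0)\\ b(L)\end{pmatrix}.\tag{2.6}
$$

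No more energy leaves the slab than enters it, so this matrix extends to a contraction of $H\oplus H$. It commutes with translations in $s$.

Let $\Theta g(s,\mathbf x)=g(-s,\mathbf x)$ and $T^\top=\Theta T^*\Theta$. For a real operator that commutes with translations in $s$, this transposes the kernel at each frequency. The reciprocity relation is

$$
\tilde T_\varepsilon=T_\varepsilon^\top.\tag{2.7}
$$

To prove it, let $w$ enter from the left with profile $\varphi$, and let $\tilde w$ enter from the right with profile $g$. The map $\sigma(p,u,\mathbf v)=(p,-u,-\mathbf v)$ anticommutes with $A$ and commutes with $N$, so $\sigma\tilde w(-t)$ is also a solution. Its energy product with $w(t)$ is constant. This product is $\langle\varphi,\Theta\tilde T_\varepsilon g\rangle$ at early times and $\langle T_\varepsilon\varphi,\Theta g\rangle$ at late times, which gives (2.7).

We now restore the interface. Since $|\mathcal R_0|<1$, equations (2.2) and (2.6) have a unique solution, which depends boundedly on $b_{\rm inc}$, uniformly in $\varepsilon$.

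LEMMA 2.1. *For every realization of the medium,*

$$
\|p^\varepsilon_{\rm tr}-\mathcal T_0T_\varepsilon^\top b_{\rm inc}\|^2+\|p^\varepsilon_{\rm ref}-\mathcal R_0T_\varepsilon T_\varepsilon^\top b_{\rm inc}\|^2\le c\bigl(\|b_{\rm inc}\|^2-\|T_\varepsilon T_\varepsilon^\top b_{\rm inc}\|^2\bigr).
$$

PROOF. With $g=T_\varepsilon^\top b_{\rm inc}$, the solution satisfies

$$
b(0)-g=(I-\mathcal R_0\tilde R_\varepsilon)^{-1}\mathcal R_0\tilde R_\varepsilon g,\qquad p^\varepsilon_{\rm ref}-\mathcal R_0T_\varepsilon g=R_\varepsilon b_{\rm inc}+\mathcal R_0T_\varepsilon(b(0)-g).
$$

Since (2.6) is a contraction, $\|R_\varepsilon b_{\rm inc}\|^2\le\|b_{\rm inc}\|^2-\|g\|^2$ and $\|\tilde R_\varepsilon g\|^2\le\|g\|^2-\|T_\varepsilon g\|^2$. Adding these bounds proves the lemma. □

**3. The random Schrödinger limit.**

3.1. *Statement of the result.* Set

$$
C(z,\mathbf x)=\mathbb E[\nu(z,\mathbf x)\nu(0,\mathbf 0)],\qquad C_0(\mathbf x)=\int_{\mathbb R}C(z,\mathbf x)\,dz.
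$$

The function $C$ is continuous because $\nu$ is measurable and stationary, and $C_0$ is then continuous by (2.3). Let $B$ be the real Brownian field with covariance $\min\{z,z'\}C_0(\mathbf x-\mathbf x')$. Consider the Stratonovich equations for kernels depending on $(k,z,\mathbf x,\mathbf x')$,

$$
d\check{\mathcal T}=\frac i{2k}\Delta_{\mathbf x'}\check{\mathcal T}\,dz+\frac{ik}2\check{\mathcal T}\circ dB(z,\mathbf x'),\tag{3.1}
$$

$$
d\check{\mathcal R}=\frac i{2k}(\Delta_{\mathbf x}+\Delta_{\mathbf x'})\check{\mathcal R}\,dz+\frac{ik}2\check{\mathcal R}\circ\bigl(dB(z,\mathbf x)+dB(z,\mathbf x')\bigr),\tag{3.2}
$$

started at $z=0$ from $\mathcal T_0\delta(\mathbf x-\mathbf x')$ and $\mathcal R_0\delta(\mathbf x-\mathbf x')$. Define

$$
\begin{pmatrix}p_{\rm tr}\\ p_{\rm ref}\end{pmatrix}(s,\mathbf x)=\frac1{2\pi}\iint\begin{pmatrix}\check{\mathcal T}\\ \check{\mathcal R}\end{pmatrix}(k,L,\mathbf x,\mathbf x')\,\check b_{\rm inc}(k,\mathbf x')e^{-iks}\,d\mathbf x'\,dk.
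$$

PROPOSITION 3.1. *Under* (H1), *the pair $(p^\varepsilon_{\rm tr},p^\varepsilon_{\rm ref})$ converges in distribution to $(p_{\rm tr},p_{\rm ref})$ in*

$$
C^0(\mathbb R,L^2(\mathbb R^d,\mathbb R^2))\cap L^2(\mathbb R,L^2(\mathbb R^d,\mathbb R^2)),
$$

*where $C^0$ carries the topology of uniform convergence on $\mathbb R$. All joint moments of the fields, taken at fixed times and tested against functions in $L^2(\mathbb R^d)$, converge. If* (H2) *also holds, then for any finite families of points and nonnegative integer exponents,*

$$
\mathbb E\Bigl[\prod_jp^\varepsilon_{\rm tr}(s_j,\mathbf x_j)^{m_j}\prod_lp^\varepsilon_{\rm ref}(\tilde s_l,\tilde{\mathbf x}_l)^{\tilde m_l}\Bigr]\longrightarrow\mathbb E\Bigl[\prod_jp_{\rm tr}(s_j,\mathbf x_j)^{m_j}\prod_lp_{\rm ref}(\tilde s_l,\tilde{\mathbf x}_l)^{\tilde m_l}\Bigr].\tag{3.3}
$$

In Step 1 below we express the limit through one unitary operator $V$. Steps 2 and 3 show that the weighted means of $T_\varepsilon$ converge to those of $V$. Steps 4 and 5 deduce the proposition.

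3.2. *Proof of Proposition 3.1.*

*Step 1. The limit operator.* For $k\ne0$, consider the Itô equation of [4] on $L^2(\mathbb R^d)$,

$$
dU=\frac i{2k}\Delta U\,dz+\frac{ik}2U\,dB-\frac{k^2}8C_0(\mathbf 0)U\,dz.\tag{3.4}
$$

Since $\mathbb E\|B(z)\varphi\|^2=zC_0(\mathbf 0)\|\varphi\|^2$, Picard iteration converges in mean square to the unique mild solution with initial value $\varphi$:

$$
V_k(z)\varphi=e^{-k^2C_0(\mathbf 0)z/8}\sum_{n\ge0}\Bigl(\frac{ik}2\Bigr)^n\int_{0<z_1<\dots<z_n<z}S(z-z_n)\,dB(z_n)\cdots S(z_2-z_1)\,dB(z_1)S(z_1)\varphi.
$$

Itô's formula shows that $\|S(-z)V_k(z)\varphi\|^2$ is constant. Using a countable dense set of $\varphi$, we obtain a random isometry $V_k(z)$.

Each factor in the series equals its own transpose. Transposing $V_k(z)$ therefore amounts to replacing $B$ by the Brownian field $B(z)-B(z-\cdot)$. Thus $V_k(z)^\top$ is also an isometry, and $V_k(z)$ is unitary. Let $V$ be the unitary operator on $H$ that acts by $V_k(L)$ at frequency $k$.

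Let $(e_n)$ be a real orthonormal basis of $L^2(\mathbb R^d)$, and put $U_n=V_ke_n$. The operators $V_k^\top$ and $V_kV_k^\top$ have the kernels $\sum e_n(\mathbf x)U_n(\mathbf x')$ and $\sum U_n(\mathbf x)U_n(\mathbf x')$. By the Stratonovich product rule, these solve (3.1) and (3.2) weakly. Hence

$$
p_{\rm tr}=\mathcal T_0V^\top b_{\rm inc},\qquad p_{\rm ref}=\mathcal R_0VV^\top b_{\rm inc}.\tag{3.5}
$$

*Step 2. Pulses in the homogeneous medium.* A right-going pulse centered at $z=t$ is described by the isometry

$$
J_tg=g\bigl((t-z)/h,\mathbf x\bigr)\,(1,1,\mathbf 0),\qquad g\in H.
$$

The functions $g=\psi_{ss}$, with $\psi\in C_c^\infty$, are dense in $H$. For such a function put

$$
\Psi(t)=\bigl(g,\ g-\tfrac h2\Delta\psi,\ -\varepsilon^2\chi\nabla\psi_s\bigr)\big|_{s=(t-z)/h}=J_tg+O(\varepsilon^2).
$$

Direct differentiation gives

$$
(\partial_t-A)\Psi=\Delta\psi_s\,\bigl(\tfrac12-\chi,\ -\tfrac12,\ \mathbf 0\bigr).\tag{3.6}
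$$

This is $O(1)$ in norm, and it equals $-\frac12J_t\Delta\psi_s$ when the pulse lies inside the slab. In particular, $e^{-rA}\Psi(t)-\Psi(t-r)=O(|r|)$. By density and uniform boundedness,

$$
\|e^{-rA}J_tg-J_{t-r}g\|\to0\quad\text{as }\varepsilon,r\to0,\tag{3.7}
$$

uniformly in $t$ and for $g$ in compact subsets of $H$.

*Step 3. The weighted mean of the transmitted wave.* For real $\lambda\in C_c^\infty((0,L)\times\mathbb R^d)$, let

$$
B^\varepsilon(\lambda)=\frac1\varepsilon\iint\lambda(z,\mathbf x)\nu(z/\varepsilon^2,\mathbf x)\,dz\,d\mathbf x,\qquad B(\lambda)=\iint\lambda(z,\mathbf x)\,dB(z,\mathbf x)\,d\mathbf x.
$$

LEMMA 3.1. *For all $\varphi,g\in H$,*

$$
\mathbb E\bigl[e^{iB^\varepsilon(\lambda)}\langle T_\varepsilon\varphi,g\rangle\bigr]\to\mathbb E\bigl[e^{iB(\lambda)}\langle V\varphi,g\rangle\bigr],\qquad\mathbb Ee^{iB^\varepsilon(\lambda)}\to\mathbb Ee^{iB(\lambda)}.
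$$

PROOF. By density we may take $\varphi\in C_c^\infty$ and $g=\psi_{ss}$ as in Step 2. For $-1\le t\le L+1$, let $w$ solve (2.4) with $w(-1)=J_{-1}\varphi$. Put

$$
\xi_0(t)=i\int\lambda(t,\mathbf x)\nu(t/\varepsilon^2,\mathbf x)\,d\mathbf x,\qquad\xi_1(t)=-\tfrac12\nu(t/\varepsilon^2,\cdot),
$$

$$
\zeta(t)=\exp\Bigl(\frac1\varepsilon\int_{-1}^t\xi_0\Bigr),\qquad X_n=\zeta\,(h\partial_t)^nw,\qquad M_n^\varepsilon(t)=\mathbb E[J_t^*X_n(t)].
$$

With $N_0(t)=\xi_0(t)I$ and $N_1(t)=-N$, equation (2.4) becomes

$$
\partial_tX_n=AX_n+\varepsilon^{-1}Y_n,\qquad Y_n=N_0X_n+N_1X_{n+1}.\tag{3.8}
$$

We have $|\zeta|=1$, and $(h\partial_t)^nw$ is the solution with incoming profile $\partial_s^n\varphi$. Conservation of energy thus gives $X_n,Y_n=O(1)$.

By (2.5), $X_n(t)$ and $Y_n(t)$ vanish for $z>t+c\varepsilon^3$. By uniqueness, they are unchanged if $\nu$ is set to zero beyond that depth. They are therefore $\mathcal F_{\le t/\varepsilon^2+1}$-measurable.

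(a) *The mean varies slowly.* By (3.8),

$$
\frac d{dt}\mathbb E\langle X_0,\Psi\rangle=\mathbb E\langle X_0,(\partial_t-A)\Psi\rangle+\frac1\varepsilon\sum_{j=0}^1\mathbb E\langle X_j,N_jJ_tg\rangle+O(\varepsilon).\tag{3.9}
$$

Insert Duhamel's formula for $X_j$, started at time $-1$. The initial term contributes nothing, because it is deterministic and $N_j$ is centered. With $t'=t-\varepsilon^2\tau$, we obtain

$$
\frac1\varepsilon\mathbb E\langle X_j(t),N_j(t)J_tg\rangle=\int_0^{(t+1)/\varepsilon^2}\mathbb E\bigl\langle e^{\varepsilon^2\tau A}Y_j(t'),N_j(t)J_tg\bigr\rangle\,d\tau.\tag{3.10}
$$

The vector $N_j(t)J_tg$ is centered and $\mathcal F_{\ge t/\varepsilon^2-1}$-measurable. By (2.3), the integrand is bounded by $c\,\alpha(\tau-2)$. Hence (3.9) is $O(1)$.

Since $\mathbb E\langle X_0,\Psi\rangle=\langle M_0^\varepsilon,g\rangle+O(\varepsilon^2)$, the Arzelà–Ascoli theorem gives a subsequence along which $M_0^\varepsilon(t)$ converges weakly in $H$, uniformly in $t$, to a weakly continuous function $M(t)$.

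For any $G\in C_c^\infty$ we have $hAJ_tG=J_tG_s+O(\varepsilon^2)$. By (2.4), it follows that $\langle X_{n+1},J_tG\rangle=-\langle X_n,J_tG_s\rangle+O(\varepsilon^2)$. Thus $M_n^\varepsilon\to\partial_s^nM$ in the same sense.

(b) *Causality removes backscattering.* Let $t$ stay in a compact subset of $(0,L)$, and let $r\to0$ with $r/\varepsilon^3\to\infty$. Let $F=O(1)$ be a random vector that vanishes for $z>t-r+c\varepsilon^3$. Let $G$ be a random profile such that $|G|\le c|g|$ and the laws of $\xi_1(t)G$ are tight in $H$. We claim that

$$
\mathbb E\langle e^{rA}F,N_j(t)J_tG\rangle=\mathbb E\langle F,J_{t-r}\xi_j(t)G\rangle+o(1),\qquad j=0,1,\tag{3.11}
$$

provided the laws of $G$ are also tight. For $j=0$ this is (3.7).

For $j=1$, note that $z/\varepsilon^2=t/\varepsilon^2-\varepsilon^2s$, and that $\frac12(I+\sigma)$ is the projection onto the pressure. Mean-square continuity of $\nu$ gives

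$$
N_1J_tG=(I+\sigma)J_t\xi_1(t)G+o(1)
$$

in mean square. By (3.7) and the identity $e^{-rA}\sigma=\sigma e^{rA}$,

$$
e^{-rA}N_1J_tG=J_{t-r}\xi_1(t)G+\sigma J_{t+r}\xi_1(t)G+o(1).
$$

The second pulse is supported in $z\ge t+r-ch$, where $F=0$. This proves (3.11).

(c) *The limit equation.* Fix $t\in(0,L)$ and $\tau>0$, and put $t''=t'-\varepsilon^{3/2}$. By (3.8),

$$
X_n(t')=e^{\varepsilon^{3/2}A}X_n(t'')+O(\varepsilon^{1/2}).
$$

We apply (3.11) from $t$ to $t'$, then from $t'$ to $t''$, and finally use (2.3) across the gap $\varepsilon^{-1/2}-1$:

$$
\begin{aligned}
\mathbb E\langle e^{\varepsilon^2\tau A}Y_j(t'),N_j(t)J_tg\rangle
&=\sum_{l=0}^1\mathbb E\langle X_{j+l}(t'),N_l(t')J_{t'}\xi_j(t)g\rangle+o(1)\\
&=\sum_{l=0}^1\mathbb E\langle X_{j+l}(t''),J_{t''}\xi_l(t')\xi_j(t)g\rangle+o(1)\\
&=\sum_{l=0}^1\bigl\langle M^\varepsilon_{j+l}(t''),\mathbb E[\xi_l(t')\xi_j(t)]\,g\bigr\rangle+o(1).
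\end{aligned}
$$

The tightness required in (b) holds by stationarity. Indeed, each profile here is a bounded scalar times an element of $H$ whose law does not depend on $\varepsilon$.

Integrate the limits of the covariances over $\tau>0$, using $C(-z,-\mathbf x)=C(z,\mathbf x)$. The terms with $j+l=0,1,2$ give, respectively,

$$
-\tfrac12\int\lambda\,(C_0*\lambda)\,d\mathbf x,\qquad-\tfrac i2\,C_0*\lambda,\qquad\tfrac18C_0(\mathbf 0),
$$

where $\lambda=\lambda(t,\cdot)$. Since $\partial_s$ corresponds to $-ik$, dominated convergence in (3.9)–(3.10) yields

$$
\partial_s^2(\partial_tM+QM)=\tfrac12\Delta\partial_sM,\qquad0<t<L,\tag{3.12}
$$

in the sense of distributions. Here $Q(t)$ acts at frequency $k$ as multiplication by

$$
\frac12\int\lambda\,(C_0*\lambda)\,d\mathbf x+\frac k2\,C_0*\lambda+\frac{k^2}8C_0(\mathbf 0).
$$

(d) *Identification.* For fixed $t<0$ and small $\varepsilon$, we have $M_0^\varepsilon(t)=\varphi$. For fixed $t>L$ and small $\varepsilon$,

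$$
\langle M_0^\varepsilon(t),g\rangle=\mathbb E[e^{iB^\varepsilon(\lambda)}\langle T_\varepsilon\varphi,g\rangle].
$$

By continuity, $M(0)=\varphi$, and the limit we seek is $\langle M(L),g\rangle$.

Integrate (3.12) in $t$ and take the Fourier transform in $(s,\mathbf x)$. All terms are locally integrable functions, so we may divide by $k^2$. Variation of constants then gives

$$
M(t)=S(t)\varphi-\int_0^tS(t-r)Q(r)M(r)\,dr.
$$

The operator $Q$ is bounded on each bounded frequency band, so Gronwall's lemma shows that the solution is unique. By Itô's product rule and (3.4), the function

$$
\mathbb E\Bigl[\exp\Bigl(i\int_0^t\!\!\int\lambda\,dB\,d\mathbf x\Bigr)V_k(t)\check\varphi(k,\cdot)\Bigr]
$$

solves the same equation. This identifies every subsequential limit and proves the first assertion.

For the second assertion, omit the wave. We have

$$
\frac d{dt}\mathbb E\zeta(t)=\int_0^{(t+1)/\varepsilon^2}\mathbb E[\zeta(t')\xi_0(t')\xi_0(t)]\,d\tau,
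$$

with integrand bounded by $c\,\alpha(\tau)$. Replace $\zeta(t')$ by $\zeta(t'')$, at a cost $O(\varepsilon^{1/2})$, and use (2.3). Every limit $\bar\zeta$ of $\mathbb E\zeta$ then satisfies $\bar\zeta'=-\frac12\bar\zeta\int\lambda\,(C_0*\lambda)\,d\mathbf x$ and $\bar\zeta(0)=1$. Hence $\bar\zeta(L)=\mathbb Ee^{iB(\lambda)}$. □

*Step 4. Convergence in distribution.* Consider finite sums $P(B)=\sum_je^{iB(\lambda_j)}g_j$, with $g_j$ in the complexification of $H$. By uniqueness of Fourier transforms, they are dense among square-integrable $H$-valued functionals of $B|_{[0,L]}$.

The second part of Lemma 3.1 and linearity in $\lambda$ show that $P(B^\varepsilon)$ converges in distribution to $P(B)$, jointly for finitely many $P$. We also have $\|T_\varepsilon\varphi\|\le\|\varphi\|=\|V\varphi\|$. Expanding the square and applying Lemma 3.1, we obtain

$$
\limsup_{\varepsilon\to0}\mathbb E\|T_\varepsilon\varphi-P(B^\varepsilon)\|^2\le\mathbb E\|V\varphi-P(B)\|^2,
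$$

and the right-hand side can be made arbitrarily small. The same holds for the transposes, since $\langle T^\top\varphi,g\rangle=\langle T\Theta g,\Theta\varphi\rangle$.

Consequently, every finite family $(T_\varepsilon\varphi_j,T_\varepsilon^\top\varphi_j)_j$ converges in distribution to $(V\varphi_j,V^\top\varphi_j)_j$ for the norm topology. Since $H$ is separable, $(T_\varepsilon,T_\varepsilon^\top)$ converges in distribution to $(V,V^\top)$ for the strong operator topology on contractions. Composition is continuous in this topology, so

$$
(T_\varepsilon^\top b_{\rm inc},\ T_\varepsilon T_\varepsilon^\top b_{\rm inc})\Longrightarrow(V^\top b_{\rm inc},\ VV^\top b_{\rm inc}).
$$

Because $VV^\top$ is unitary, the right-hand side in Lemma 2.1 tends to zero in probability. In view of (3.5), the two fields converge in distribution in $H\oplus H$.

All the operators commute with $\partial_s$. Applying the argument jointly to $b_{\rm inc}$ and $\partial_sb_{\rm inc}$ therefore gives convergence in $H^1(\mathbb R,L^2(\mathbb R^d,\mathbb R^2))$. This space embeds continuously in the space of the proposition.

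*Step 5. Convergence of the moments.* The $H^1(\mathbb R,L^2)$-norms of the fields are bounded by a deterministic constant. Products of tested values are thus bounded continuous functionals, and their expectations converge.

Now assume (H2), and fix an integer $m>d/2+1$. By Lemma A.1, the $H^m(\mathbb R^d)$-norms of the fields at a fixed time have moments of all orders, bounded uniformly in $\varepsilon$. The limit inherits these bounds by lower semicontinuity.

Replace each point value in (3.3) by its average over a transverse ball of radius $\eta$. By the Sobolev and Hölder inequalities, both sides change by $O(\eta)$, uniformly in $\varepsilon$. The averaged moments converge, and letting $\eta\to0$ proves (3.3). □

## APPENDIX: TRANSVERSE REGULARITY OF THE FIELDS

The following estimate is used only for the point values in (3.3). Write $\mathbf p^\varepsilon=(p^\varepsilon_{\rm tr},p^\varepsilon_{\rm ref})$.

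LEMMA A.1. *Under* (H1) *and* (H2), *we have $\sup_\varepsilon\mathbb E\|\mathbf p^\varepsilon(s,\cdot)\|_{H^m}^r<\infty$ for all $s\in\mathbb R$ and all integers $m,r\ge1$.*

PROOF. Differentiating (2.1) in $\mathbf x$ costs a factor $\varepsilon^{-1}$. We avoid this loss by absorbing the fast part of the travel time into the depth coordinate.

(a) *The new coordinate.* Let

$$
W(z,\mathbf x)=\frac1{2\varepsilon}\int_0^z\nu(z'/\varepsilon^2,\mathbf x)\,dz'.
$$

By [12], the partial sums $\Sigma_n$ of a bounded, centered, stationary sequence satisfy $\mathbb E|\Sigma_n|^r\le cn^{r/2}$ if $r>2$ and $\sum_i(i+1)^{r/2-1}\alpha(i)<\infty$. Applied to the integrals of the transverse derivatives of $\nu$ over unit intervals, this gives

$$
\mathbb E|\partial_{\mathbf x}^\beta W(z,\mathbf x)-\partial_{\mathbf x}^\beta W(z',\mathbf x')|^r\le c\bigl(|z-z'|+|\mathbf x-\mathbf x'|^2\bigr)^{r/2}.
$$

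For $\mathbf n\in\mathbb Z^d$, let $\Lambda_{\mathbf n}$ be the largest $\frac14$-Hölder constant of $\partial^\beta_{\mathbf x}W$, $|\beta|\le m+2$, on $[0,L]\times(\mathbf n+[0,1]^d)$. By Kolmogorov's criterion, each moment of $\Lambda_{\mathbf n}$ is bounded uniformly in $\mathbf n$ and $\varepsilon$. Hence

$$
K=1+\sqrt d+\sum_{\mathbf n}(\Lambda_{\mathbf n}^4-|\mathbf n|)_+
$$

has uniformly bounded moments of all orders, and $\Lambda_{\mathbf n}^4\le K+|\mathbf x|$ on the corresponding cube. The rest of the proof is deterministic.

Put $\mu=(K^2+|\mathbf x|^2)^{1/2}$ and $\delta=\varepsilon+1/\mu$. The oscillation of $\partial_{\mathbf x}^\beta W(\cdot,\mathbf x)$ over a length $\delta(\mathbf x)$ is $O(1)$: use the Lipschitz bound over the length $\varepsilon$ and the Hölder bound over the length $1/\mu$.

Extend $W$ continuously so that $W_z$ is even about $0$ and about $L$. Let $\overline W$ be its convolution in $z$ with an even $C_c^\infty$ mollifier of width $\delta(\mathbf x)$. Then $\theta=W-\overline W$ vanishes at $z=0$ and $z=L$.

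Write $F=\mathcal O(\omega)$ if $F$ and its derivatives of order at most $m$ in $(z/\varepsilon^2,\mathbf x)$ are bounded by $c\omega$ in the slab. We have $|\partial_{\mathbf x}^\beta\delta|\le c\delta$. Thus each derivative $\partial_z^j\partial_{\mathbf x}^\beta$ of positive order of the mollifier has integral zero and $L^1$-norm $O(\delta^{-j})$. The oscillation bound and (H2) give

$$
\theta,\nabla\theta,\Delta\theta=\mathcal O(1),\qquad\overline W_z=\mathcal O(\delta^{-1}),\qquad\theta_z=\mathcal O(\varepsilon^{-1}),\qquad\theta_{zz}=\mathcal O(\varepsilon^{-3}).
$$

The coordinate $y=z+h\theta$ therefore fixes both faces of the slab, satisfies $y_z=1+\mathcal O(\varepsilon^3)$, and preserves these $\mathcal O$-bounds.

(b) *The energy estimate.* Suppose first that $f$ is supported in $|s|\le1$, and let $|f|_*$ denote a sufficiently high Schwartz norm. The symbol of $S(z_0-L)$ is bounded and analytic for $\operatorname{Im}k>0$, so $b_{\rm inc}=0$ for $s<-1$. The commutator of $\mathbf x\partial_s$ with $S$ is a constant multiple of $\nabla S$, so

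$$
\|(\mu\partial_s)^j\partial_{\mathbf x}^\beta b_{\rm inc}\|\le cK^m|f|_*,\qquad j+|\beta|\le m.\tag{A.1}
$$

In the computations below we may approximate $b_{\rm inc}$ in these norms by $C_c^\infty$ data. The solution is then smooth and has bounded support at each time.

The potential $\Phi=\int_{-\infty}^tp$ satisfies

$$
\begin{gathered}
(1+2hW_z)\Phi_{tt}=\Phi_{zz}+h^{-1}\Delta\Phi,\\
Z_0\Phi_z=\Phi_t\ \text{ at }z=0,\qquad\Phi_z+\Phi_t=2b_{\rm inc}((t+L)/h,\mathbf x)\ \text{ at }z=L.
\end{gathered}\tag{A.2}
$$

In the variables $(y,\mathbf x)$, the right-hand side of the wave equation is

$$
\Gamma\Phi_{yy}+h^{-1}\Delta\Phi+2\nabla\theta\cdot\nabla\Phi_y+(h\theta_{zz}+\Delta\theta)\Phi_y,\qquad\Gamma=y_z^2+h|\nabla\theta|^2.
$$

The fast part of $W_z$ cancels in

$$
1+2hW_z-\Gamma=h\bigl(2\overline W_z-h\theta_z^2-|\nabla\theta|^2\bigr).
$$

Dividing by $\Gamma$, we obtain $\mathcal P\Phi=0$, where

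$$
\mathcal P=(1+h\gamma_0)\partial_t^2-\partial_y^2-h^{-1}(1+\varepsilon^3\gamma_1)\Delta-2\boldsymbol\gamma_2\cdot\nabla\partial_y-\gamma_3\partial_y.
$$

Here $\gamma_0=\mathcal O(\min\{\mu,\varepsilon^{-1}\})$, the coefficients $\gamma_1,\boldsymbol\gamma_2,\gamma_3$ are $\mathcal O(1)$, and $\boldsymbol\gamma_2=0$ on both faces. The energy

$$
e[q]=\iint\bigl[(1+h\gamma_0)q_t^2+q_y^2+h^{-1}(1+\varepsilon^3\gamma_1)|\nabla q|^2+2q_y\boldsymbol\gamma_2\cdot\nabla q\bigr]\,dy\,d\mathbf x
$$

is uniformly equivalent to $\iint(q_t^2+q_y^2+\varepsilon^{-4}|\nabla q|^2)$. Multiply $\mathcal Pq$ by $2q_t$ and integrate by parts. Since $\partial_y\boldsymbol\gamma_2=O(\varepsilon^{-2})$, we get

$$
\frac d{dt}e[q]\le c\,e[q]+\iint|\mathcal Pq|^2+2\Bigl[\int q_yq_t\,d\mathbf x\Bigr]_{y=0}^{y=L}.\tag{A.3}
$$

Apply this to $q_{j,\beta}=(\mu h\partial_t)^j\partial_{\mathbf x}^\beta\Phi$ for $j+|\beta|\le m$, and let $\mathcal E$ be the sum of their energies. The commutators are of four kinds.

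1. Derivatives falling on $h\gamma_0$ give bounded multiples of $\partial_tq_{j+1,\beta'}$, with $|\beta'|<|\beta|$.
2. Derivatives falling on $\gamma_1$ give bounded multiples of $\varepsilon^{-1}(\nabla q_{j,\beta'}-jh\nabla\mu\,\partial_tq_{j-1,\beta'})$, with $|\beta'|\le|\beta|$.
3. Commuting $\mu^j$ with $h^{-1}\Delta$ gives bounded multiples of $\partial_tq_{j-1,\beta'}$, with $|\beta'|\le|\beta|+1$.
4. The last two terms of $\mathcal P$ give bounded multiples of $\partial_yq_{j,\beta'}$, with $|\beta'|\le|\beta|$.

Hence $\iint|\mathcal Pq_{j,\beta}|^2\le c\mathcal E$.

The differentiated boundary conditions read $q_y=q_t/Z_0$ at $y=0$ and $q_y=-q_t$ at $y=L$, up to two kinds of terms. These are bounded multiples of the data in (A.1), and errors $O(\varepsilon^3)\sum|\partial_tq_{j,\beta}|$. Summing (A.3) and absorbing the errors, we find, for some $c'>0$,

$$
\mathcal E'+c'\sum_{j,\beta}\sum_{y=0,L}\int|\partial_tq_{j,\beta}|^2d\mathbf x\le c\mathcal E+c\sum_{j,\beta}\int|(\mu\partial_s)^j\partial_{\mathbf x}^\beta b_{\rm inc}|^2d\mathbf x,
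$$

where the data are evaluated at $s=(t+L)/h$.

At $y=0$, $\Phi_t$ is $Z_0^{1/2}$ times the transmitted field. At $y=L$, it is the sum of the incident and reflected fields. Gronwall's lemma on $|t|\le L+1$ and (A.1) therefore give

$$
\int_{-\infty}^{1/h}\|\mathbf p^\varepsilon(s,\cdot)\|_{H^m}^2\,ds\le cK^{2m}|f|_*^2.
$$

The same bound holds for $\partial_s\mathbf p^\varepsilon$. Thus $\|\mathbf p^\varepsilon(s,\cdot)\|_{H^m}\le cK^m|f|_*$ for $s\le1/h$.

(c) *Late times and general sources.* For $s>1/h$ we use the original coordinates. The function $\tilde q_{j,\beta}=(h\partial_t)^j\partial_{\mathbf x}^\beta\Phi$ solves (A.2) with differentiated data and with a forcing term bounded by

$$
c\varepsilon^{-1}\sum_{|\beta'|<|\beta|}|\partial_t\tilde q_{j+1,\beta'}|.
$$

Without forcing or data, the usual energy of (A.2) is nonincreasing. Induction on $|\beta|$ therefore gives the final bound of (b) with $(1+\tau/\varepsilon)^m$ in place of $K^m$, where $\tau\le chs$ is the elapsed time. Combining the two ranges,

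$$
\|\mathbf p^\varepsilon(s,\cdot)\|_{H^m}\le cK^m(1+|s|)^m|f|_*,\qquad s\in\mathbb R.
$$

Finally, a partition of unity writes any Schwartz source as $\sum_{n\in\mathbb Z}f_n(s-n,\mathbf x)$, where $f_n$ is supported in $|s|\le1$ and $|f_n|_*$ decays faster than every power of $|n|$. By linearity and invariance under time translations, $\|\mathbf p^\varepsilon(s,\cdot)\|_{H^m}\le c(s,f)K^m$. The moment bounds on $K$ complete the proof. □
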